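\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\eop}{\nobreak\ \hfill $\Box$ \medbreak}
\newcommand{\Sinv}[1]{{#1}^{(-)}}
\newcommand{\SinvT}[1]{{#1}^{(-)T}}
\newcommand{\one}{\mathbf{1}}

\title{Jones Pairs and Line Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to odd-gauge equivalence, each four-weight spin model of order $n$ sits
inside a symmetric spin model of order $4n$. This is the main theorem of
Chan's thesis {\sl Jones Pairs}. We give a short proof of it, and of its
converse, from the definitions.

We read the type-III condition as a statement about the line sums of a
four-dimensional array, and observe that the direction of the lines does not
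matter. Changing the direction produces the gauge transformation. A parity
count shows that the large model and the small one have the same line sums,
up to a fixed factor. No Nomura algebras are used.
\end{abstract}

\section{Introduction}

We describe the theorem, fix the definitions, and then review the earlier
proofs.

\subsection{Overview}

The aim of this paper is to simplify the proof that four-weight spin models
come from symmetric spin models.

All matrices are complex. A matrix $M$ with no zero entry is {\sl Schur
invertible}, and $\Sinv{M}$ denotes its entrywise reciprocal. Such a matrix,
of order $n$, is {\sl type II} if $M\SinvT{M}=nI$. From two $n\times n$
type-II matrices $A$ and $B$, with $A$ symmetric, and a square root $d$ of
$n$, we form the symmetric matrix
\begin{equation}
\label{eqn_V}
V=
\begin{pmatrix}
dA & -dA & \Sinv{B} & \Sinv{B}\\
-dA & dA & \Sinv{B} & \Sinv{B}\\
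\SinvT{B} & \SinvT{B} & dA & -dA\\
\SinvT{B} & \SinvT{B} & -dA & dA
\end{pmatrix}.
\end{equation}
Theorem~6.2.10 of \cite{Chan} says that $V$ is a spin model with loop
variable $2d$ exactly when $(A,B)$ is an invertible Jones pair. It reaches
every four-weight spin model, because these correspond to invertible Jones
pairs and because a gauge transformation makes $A$ symmetric. We prove all of
these statements, and our proofs quote no results from elsewhere.

\subsection{Spin Models and Jones Pairs}

Our definitions are those of \cite{Chan}. Write $X_A(M)=AM$, and write
$\Delta_B(M)$ for the entrywise product of $B$ and $M$. Evaluated at the
matrix units, the relation $X_A\Delta_BX_A=\Delta_BX_A\Delta_B$ reads
\begin{equation}
\label{eqn_JP}
\sum_{j=1}^n A_{i,j}A_{j,k}B_{j,l}=A_{i,k}B_{i,l}B_{k,l}
\qquad\text{for all } i,k,l.
\end{equation}
We call $(A,B)$ an {\sl invertible Jones pair} if both matrices are
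invertible and Schur invertible, and (\ref{eqn_JP}) holds for $(A,B)$ and for
$(A,B^T)$. Type-II matrices always meet the invertibility requirements.

A matrix $W$ of order $n=d^2$ is a {\sl spin model with loop variable $d$} if
\begin{enumerate}[(I)]
\item
for some $a\neq 0$, its diagonal entries equal $a$ and its rows and columns
sum to $d/a$;
\item
it is type II;
\item
$\displaystyle\sum_{j=1}^n \frac{W_{i,j}W_{j,k}}{W_{l,j}}
=d\,\frac{W_{i,k}}{W_{l,i}W_{l,k}}$ \quad for all $i,k,l$.
\end{enumerate}

A {\sl four-weight spin model} is a tuple $(W_1,W_2,W_3,W_4;d)$, consisting
of four matrices of order $n=d^2$ and the scalar $d$, such that
\begin{enumerate}[(I)]
\item
for some $a\neq 0$, the diagonal entries of $W_1$ and $W_3$ equal $a$ and
$1/a$ respectively, and the rows and columns of $W_2$ and $W_4$ sum to $d/a$
and $da$ respectively;
\item
$W_1$ and $W_4$ are type II, $W_3=\SinvT{W_1}$ and $W_2=\SinvT{W_4}$;
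\item
Equation~(\ref{eqn_JP}) holds for $(d^{-1}W_1,W_4)$ and for
$(d^{-1}W_1,W_4^T)$.
\end{enumerate}
Two such models are {\sl odd-gauge equivalent} if one is obtained from the
other by conjugating $W_1$ and $W_3$ by the same invertible diagonal matrix.

\subsection{Earlier Proofs}

Jones \cite{Jones} introduced spin models in 1989, and Bannai and Bannai
\cite{BB} later introduced the four-weight version. The matrix $V$, with its
pattern of signs, goes back to Nomura \cite{Nomura}, who treated the case
where $A$ and $B$ are both symmetric. Yamada \cite{Yamada} removed the
condition on $B$. (For the contents of these two papers we rely on their
abstracts and on the account in \cite{CG}.) Jaeger \cite{Jaeger} showed that
$A$ can be made symmetric by a gauge transformation. Jones pairs are due to
Chan, Godsil and Munemasa \cite{CGM}.

Chan \cite{Chan} proves the theorem by working out the block structure of the
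Nomura algebra of $V$. Chan and Godsil \cite{CG} prove it by constructing a
Bose-Mesner algebra which contains $V$ and lies in that Nomura algebra. Both
arguments use the Exchange Lemma and the duality maps, and examine eight
families of eigenvectors. One can also substitute $V$ directly into
Condition~(III). This leads to three different identities for $(A,B)$ and
three for $(A,B^T)$. Only two of the six are hypotheses, and the rest must be
derived, or looked up among Bannai and Bannai's sixteen forms of the type-III
condition.

Our contribution is to see that these identities all say that a line of one
array sums to $1$, there being one array for $B$ and one for $B^T$. That the
type-III condition has many equivalent forms is Bannai and Bannai's
discovery. Lemma~\ref{lem_Lines} gives a single reason for the equivalences
that we need, so they never have to be listed, and it yields Jaeger's theorem
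as well. Our arrays are type-II analogues of Shlichta's proper
higher-dimensional Hadamard matrices \cite{Shlichta}. Building such an array
with one factor for each pair of coordinates is the idea of Yang's product
construction; see Theorem~1.1 of \cite{KPT}.

\subsection{Directory}

Section~\ref{Arrays} contains the lemma on line sums. In Section~\ref{Gauge}
we apply it to four-weight spin models, and in Section~\ref{Ext} we prove the
main theorem. Section~\ref{Inv} is a supplement, on which the main theorem
does not depend. Section~\ref{Rest} records what our method leaves untouched.

\section{Type-II Arrays}
\label{Arrays}

In this section, we turn Equation~(\ref{eqn_JP}) into a condition in which
none of the four indices is singled out for summation.

An {\sl array} of order $n$ is a function $T$ from $\{1,\ldots,n\}^4$ to the
non-zero complex numbers, and $\Sinv{T}$ is its reciprocal. A {\sl line sum
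in direction $p$} is the sum of $T$ over its $p$-th argument, the other three
being fixed. We say that $T$ is {\sl type II} if fixing any two arguments
always leaves a type-II matrix.

The type-II condition on a matrix can be written as $\SinvT{M}=nM^{-1}$. It
is therefore preserved by transposition, by taking reciprocals, and by
multiplying rows and columns by non-zero scalars. In particular, if the array
$T$ is type II then so is $\Sinv{T}$.

\begin{lemma}
\label{lem_Lines}
Let $T$ be a type-II array and let $c\neq0$. If the line sums of $T$ in one
direction all equal $c$, then every line sum of $T$ equals $c$.
\end{lemma}
\pf
Let $\one$ be the all-ones vector. For a type-II matrix $M$ we have
$\SinvT{M}=nM^{-1}$, so
\begin{equation}
\label{eqn_Sums}
M\one=c\,\one \quad\Longrightarrow\quad \SinvT{M}\one=\frac{n}{c}\,\one .
\end{equation}
Hence if $T$ has line sums $c$ in direction $p$, then $\Sinv{T}$ has line
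sums $n/c$ in any direction $q\neq p$. The same step, applied to $\Sinv{T}$,
shows that $T$ has line sums $c$ in any direction $r\neq q$. Given $p$ and
$r$, we can always choose $q$ different from both.
\eop

Dividing the summand in (\ref{eqn_JP}) by the right-hand side, we define
\begin{equation*}
T_{A,B}(i,j,k,l)=\frac{A_{i,j}A_{j,k}B_{j,l}}{A_{i,k}B_{i,l}B_{k,l}}.
\end{equation*}

\begin{corollary}
\label{cor_Lines}
If $A$ and $B$ are type-II matrices, then $T_{A,B}$ is a type-II array.
Further, $(A,B)$ is an invertible Jones pair if and only if every line sum of
$T_{A,B}$ and of $T_{A,B^T}$ equals $1$.
\end{corollary}
\pf
Each pair of arguments occurs together in exactly one of the six factors. If
we fix the other two arguments, then this factor is a type-II matrix, and the
remaining five factors only rescale its rows and columns. So $T_{A,B}$ is
type II. Equation~(\ref{eqn_JP}) says that its line sums in direction $2$
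equal $1$. Now apply Lemma~\ref{lem_Lines}, and do the same for $B^T$.
\eop

\section{Odd Gauge Equivalence}
\label{Gauge}

We obtain two known facts by summing $T_{A,B}$ over an index other than $j$.
The first is the correspondence of \cite{CGM}, and the second is due to
Jaeger \cite{Jaeger}.

\begin{lemma}
\label{lem_4wt}
Let $A$ and $B$ be type-II matrices of order $n=d^2$. Then $(A,B)$ is an
invertible Jones pair if and only if
$(dA,\SinvT{B},d^{-1}\SinvT{A},B;d)$ is a four-weight spin model.
\end{lemma}
\pf
The two definitions differ only by Condition~(I), so we derive it for an
invertible Jones pair. We have $T_{A,B}(i,i,k,l)=A_{i,i}/B_{k,l}$. By
Corollary~\ref{cor_Lines}, every row and column of $\Sinv{B}$ sums to
$1/A_{i,i}$. Thus $a=dA_{i,i}$ does not depend on $i$, and these sums equal
$d/a$. By (\ref{eqn_Sums}), the rows and columns of $B$ sum to $da$.
\eop

\begin{lemma}
\label{lem_Gauge}
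Suppose the type-II matrices $A$ and $B$ form an invertible Jones pair. Then
for some invertible diagonal matrix $D$, the matrix $DAD^{-1}$ is symmetric
and $(DAD^{-1},B)$ is an invertible Jones pair.
\end{lemma}
\pf
By Corollary~\ref{cor_Lines} we have $\sum_l T_{A,B}(i,1,k,l)=1$, that is,
\begin{equation*}
A_{i,k}=A_{i,1}A_{1,k}\sum_{l=1}^n\frac{B_{1,l}}{B_{i,l}B_{k,l}}.
\end{equation*}
Choose $g_i$ with $g_i^2=A_{1,i}/A_{i,1}$, and put $D_{i,i}=g_i$. Then
\begin{equation*}
(DAD^{-1})_{i,k}
=(g_iA_{i,1})(g_kA_{k,1})\sum_{l=1}^n\frac{B_{1,l}}{B_{i,l}B_{k,l}},
\end{equation*}
which is symmetric in $i$ and $k$. Conjugation by $D$ keeps $A$ type II, and
it multiplies both sides of (\ref{eqn_JP}) by $g_i/g_k$, for $B$ and $B^T$
alike.
\eop

\section{The Extension of Nomura and Yamada}
\label{Ext}

We now compare the line sums belonging to $V$ with those belonging to
$(A,B)$. Let $A$ and $B$ be type-II matrices of order $n=d^2$ with $A$
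symmetric, and let $V$ be given by (\ref{eqn_V}).

Put $B_0=B$ and $B_1=B^T$. We index the rows and columns of $V$ by triples
$x=(h,s,i)$, with {\sl half} $h\in\{0,1\}$, {\sl sign} $s\in\{1,-1\}$ and
$i\in\{1,\ldots,n\}$, so that
\begin{equation}
\label{eqn_Entries}
V_{(h,s,i),(h',s',i')}=
\begin{cases}
ss'\,dA_{i,i'} & \text{if } h=h',\\
1/(B_h)_{i,i'} & \text{if } h\neq h'.
\end{cases}
\end{equation}
Let $U=T_{V,\Sinv{V}}$. Because $V$ is symmetric,
\begin{equation*}
U(x_1,x_2,x_3,x_4)=
\frac{V_{x_1,x_2}V_{x_2,x_3}V_{x_3,x_4}V_{x_4,x_1}}{V_{x_1,x_3}V_{x_2,x_4}}.
\end{equation*}
This is the product over the sides of a square divided by the product over
its diagonals. So $U$ is unchanged by a cyclic shift of its arguments.

\begin{lemma}
\label{lem_Parity}
The line sums of $U$ are precisely the numbers $2d\sigma$, where $\sigma$ is
a line sum of $T_{A,B}$ or of $T_{A,B^T}$.
\end{lemma}
\pf
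Write $x_p=(h_p,s_p,i_p)$. By (\ref{eqn_Entries}), the sign $s_p$ occurs in
$U(x_1,x_2,x_3,x_4)$ once for each $q\neq p$ with $h_q=h_p$.

If $h_1+h_2+h_3+h_4$ is even, then each sign occurs once or three times. So
reversing any one sign negates $U$.

If $h_1+h_2+h_3+h_4$ is odd, then three arguments lie in one half $h$ and the
remaining one is alone in the other. Each sign occurs twice or not at all,
and so drops out. After the cyclic shift that puts the lone argument last,
(\ref{eqn_Entries}) gives
\begin{equation}
\label{eqn_UT}
U(x_1,x_2,x_3,x_4)=d\;T_{A,B_h}(i_1,i_2,i_3,i_4).
\end{equation}

Now fix three arguments of $U$ and sum over the other. One choice of its half
makes $h_1+h_2+h_3+h_4$ even, and these $2n$ terms cancel in pairs. For the
other choice, all $2n$ terms use the same shift and the same $h$, and by
(\ref{eqn_UT}) they run twice through a line of $d\,T_{A,B_h}$. Every line of
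$T_{A,B_0}$ and $T_{A,B_1}$ arises in this way, as we see by freeing the
corresponding argument in (\ref{eqn_UT}).
\eop

\begin{theorem}
\label{thm_Main}
Let $A$ and $B$ be type-II matrices of order $n=d^2$, with $A$ symmetric.
Then $V$ is a symmetric spin model with loop variable $2d$ if and only if
$(A,B)$ is an invertible Jones pair.
\end{theorem}
\pf
Let $J=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and
$K=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Since
$JK=KJ=0$ and $J^2+K^2=4I$,
\begin{equation*}
V\SinvT{V}=
\begin{pmatrix}
K\otimes dA & J\otimes\Sinv{B}\\ J\otimes\SinvT{B} & K\otimes dA
\end{pmatrix}
\begin{pmatrix}
K\otimes dA^{-1} & J\otimes B\\ J\otimes B^T & K\otimes dA^{-1}
\end{pmatrix}
=4nI.
\end{equation*}
So $V$ satisfies (II). Setting $k=l$ in (III) gives
$\sum_jV_{i,j}=2d/V_{k,k}$ for all $i$ and $k$. Thus (III) implies (I) for
the symmetric matrix $V$.

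Condition (III) says that the line sums of $U$ in direction $2$ equal $2d$.
The array $U$ is type II by Corollary~\ref{cor_Lines}, so by
Lemma~\ref{lem_Lines} this holds if and only if every line sum of $U$ equals
$2d$. By Lemma~\ref{lem_Parity}, that is equivalent to every line sum of
$T_{A,B}$ and $T_{A,B^T}$ being $1$. Corollary~\ref{cor_Lines} completes the
proof.
\eop

\begin{corollary}
\label{cor_Main}
Every four-weight spin model $(W_1,W_2,W_3,W_4;d)$ is odd-gauge equivalent to
a four-weight spin model $(W_1',W_2,W_3',W_4;d)$ for which
\begin{equation*}
\begin{pmatrix}
W_1' & -W_1' & W_2^T & W_2^T\\
-W_1' & W_1' & W_2^T & W_2^T\\
W_2 & W_2 & W_1' & -W_1'\\
W_2 & W_2 & -W_1' & W_1'
\end{pmatrix}
\end{equation*}
is a symmetric spin model with loop variable $2d$.
\end{corollary}
\pf
Apply Lemma~\ref{lem_Gauge} to $(d^{-1}W_1,W_4)$, and put $W_1'=DW_1D^{-1}$
and $W_3'=DW_3D^{-1}=\SinvT{(W_1')}$. Then apply Lemma~\ref{lem_4wt} and
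Theorem~\ref{thm_Main} to $(d^{-1}W_1',W_4)$.
\eop

Chan also constructs a second spin model $V'$, with loop variable $-2d$, by
negating the blocks $\Sinv{B}$ and $\SinvT{B}$ of $V$. This needs no further
work. The matrix $-V'$ is (\ref{eqn_V}) with $-d$ in place of $d$, and the
negative of a spin model is a spin model with the same loop variable.

\section{Invertibility}
\label{Inv}

The type-II condition is part of the definition of a four-weight spin model,
and it is a hypothesis of Theorem~6.2.10 of \cite{Chan}. Chan, Godsil and
Munemasa \cite{CGM} showed that it holds for every invertible Jones pair. We
include an entrywise variant of their argument, so that the results above are
seen to cover all such pairs.

\begin{lemma}
Both matrices of an invertible Jones pair $(A,B)$ are type II.
\end{lemma}
\pf
Let $D_l$ be the diagonal matrix formed from the $l$-th column of $B$.
Equation~(\ref{eqn_JP}) says that $AD_lA=D_lAD_l$. Hence
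$AD_lA^{-1}=D_l^{-1}AD_l$, or
\begin{equation}
\label{eqn_Conj}
\sum_{j=1}^n A_{i,j}(A^{-1})_{j,k}B_{j,l}=A_{i,k}\frac{B_{k,l}}{B_{i,l}}.
\end{equation}
Put $N_{i,j}=A_{i,j}(A^{-1})_{j,i}$. Taking $k=i$ gives
$(NB)_{i,l}=A_{i,i}$, so $NB$ has rank one, and therefore so has $N$. The
rows and columns of $N$ sum to $1$, which forces every entry of $N$ to be
$1/n$. Thus $A$ is type II, and the columns of $B$ sum to $nA_{1,1}$. The
same argument for $(A,B^T)$ shows that the rows of $B$ sum to $nA_{1,1}$.
Summing (\ref{eqn_Conj}) over $l$, we now get $\sum_l B_{k,l}/B_{i,l}=0$
whenever $i\neq k$. So $B$ is type II.
\eop

\section{What Remains}
\label{Rest}

The longer arguments of \cite{Chan} and \cite{CG} also describe the
Bose-Mesner algebras attached to $V$ and to $(A,B)$. We have shown that the
main theorem does not depend on those descriptions, but we have not reproved
them. It would be interesting to know whether the parity count of
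Lemma~\ref{lem_Parity} can shorten them too, or can help with Chan's
conjecture that the Nomura algebra of $V$ has four times the dimension of
that of $A$.

\end{document}
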